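\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newcommand{\F}{\mathbb{F}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\tor}{\mathrm{tor}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fun}{Fun}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\title{Small points in the torsion field of a Drinfeld module}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $\phi$ be a Drinfeld $A$-module of generic characteristic over a finite separable extension $K$ of the fraction field of $A$. We prove that the canonical height of the non-torsion points of $K(\phi_{\tor})$ is bounded below by a positive constant. There is no hypothesis on the rank, the endomorphisms or the reductions of $\phi$. In particular, no supersingular place is needed.
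\end{abstract}

\maketitle

\section{Introduction}

Amoroso and Dvornicich \cite{AD} proved that, in the field generated by all roots of unity, the Weil height is either zero or larger than an absolute constant. Habegger \cite{Hab} proved the corresponding statement for the N\'eron--Tate height on the torsion field of an elliptic curve over $\mathbb{Q}$. For general abelian varieties this is an open conjecture of David (see \cite{CPT}). Both proofs rest on a Frobenius congruence which holds at all the places above a fixed prime. This requires a power of Frobenius to be central in the Galois group, and for that reason Habegger works at a supersingular prime.

Denis \cite{Den} constructed the canonical height of a Drinfeld module and posed the analogue of Lehmer's problem. Ghioca \cite{Gh} used Pink's open image theorem to prove equidistribution of torsion points in modular transcendence degree at least $2$, and he conjectured that points of small height behave like torsion points. David and Pacheco \cite{DP} proved the analogue of the Amoroso--Dvornicich theorem for abelian extensions, which covers the torsion field of a module with complex multiplication (see also Bauch\`ere \cite{Bau}). Bosser and Galateau \cite{BG} gave a lower bound for arbitrary modules, which decays polynomially with the degree of the point. Habegger's method does not apply in general, since a Drinfeld module may have no supersingular place, even in rank $2$ (see \cite{Po2}). In this paper we prove the analogue of David's conjecture for Drinfeld modules of any rank (Theorem~\ref{T:main}). In Section~\ref{se:last} we relate it to the conjectures of \cite{Gh} and to Lehmer's problem, which we do not settle.

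\section{Statement of the main result}

Let $F$ be a global function field with constant field $\F_q$, where $q=p^f$. Let $A\subset F$ be the ring of functions regular away from a fixed place $\infty$. Let $K$ be a finite extension of $F$, and let $\tau(x)=x^q$. A Drinfeld module of generic characteristic is a ring homomorphism $\phi:A\to K\{\tau\}$, with image not contained in $K$, such that the constant term of $\phi_a$ is $a$. We write $r$ for its rank, $\phi[N]$ for the points killed by an ideal $N$, and $\phi_{\tor}$ for the set of all torsion points.

\begin{definition}
The canonical height of $x\in K^{\mathrm{alg}}$ is the limit of the Weil height of $\phi_{a^n}(x)$ divided by the degree of the polynomial $\phi_{a^n}$, for any nonconstant $a\in A$. We denote it by $\hh(x)$.
\end{definition}

The function $\hh$ vanishes exactly on $\phi_{\tor}$ (see \cite{Den}).

\begin{theorem}\label{T:main}
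Let $K/F$ be finite and separable, and let $\phi:A\to K\{\tau\}$ be a Drinfeld module of generic characteristic. There is $c>0$ such that
\[\hh(\alpha)\ge c\qquad\text{for all }\alpha\in K(\phi_{\tor})\setminus\phi_{\tor}.\]
\end{theorem}

\begin{remark}
We use separability in two ways: almost all primes of $A$ are unramified in $K$, and a nonzero derivation of $K$ does not kill $F$. We do not treat inseparable $K/F$.
\end{remark}

\begin{remark}
The plan of the proof is as follows. We regard the conjugates of a small point as a function on the Galois group. At a large prime $\lambda$, we show that this function involves only exponents with a very simple $q$-adic expansion (Theorem~\ref{T:digits}). This is in the spirit of Loxton's theorem \cite{Lox}, but the point may have arbitrarily large poles at a small proportion of the places. We first construct a multiplier which removes the effect of the poles. We then show that the multiplier was unnecessary, using the error-locator idea from the decoding of BCH codes \cite{MS}. After a bounded number of Galois differences, we reach a Galois module of small points whose irreducible constituents have bounded dimension. On it, the characteristic polynomial of Frobenius takes the place of a central Frobenius element.
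\end{remark}

\section{Proof of the main theorem}

\subsection{Conventions and first reductions}

We may enlarge $K$ separably, and we may replace $\phi$ by an isogenous module. Thus we may assume that $\End(\phi)$ is a maximal order \cite[\S4.7]{Goss}. This ring embeds in $K^{\mathrm{sep}}$. We replace $A$ by it, changing $F$, $q$ and $r$ accordingly, so that $\End(\phi)=A$. We use the following result.

\begin{theorem}[Pink and R\"utsche \cite{PR}]
If $\phi$ has generic characteristic, $K$ is finitely generated and $\End(\phi)=A$, then $\Gal(K(\phi_{\tor})/K)$ is open in $\GL_r(\widehat A)$.
\end{theorem}

Let $k=\overline{\F}_q$, $K_1=Kk$, $K_N=K_1(\phi[N])$, $K_{\tor}=K_1(\phi_{\tor})$ and $\Omega=K^{\mathrm{alg}}$. By analytic uniformization, $\phi_{\tor}$ lies in a finite extension of the completion of $K$ at a place above $\infty$. In particular $K(\phi_{\tor})$ has a finite constant field. After enlarging $K$ once more,
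\[\G:=\Gal(K_{\tor}/K_1)=\Gal(K(\phi_{\tor})/K)\]
is a principal congruence subgroup. For a prime $\lambda$ of $A$, let $G_{\lambda,n}$ be the kernel of $\GL_r(A_\lambda)\to\GL_r(A/\lambda^n)$. The \emph{level} at $\lambda$ of a finite subset of $K_{\tor}$ is the least $n\ge0$ such that $G_{\lambda,n}\cap\G$ fixes it pointwise.

We write $v$ for places of $K_1$ and $w$ for their extensions to $\Omega$. A uniformizer at $v$ has absolute value $e^{-1}$. The completion of $\Omega$ at $w$ is $\mathbb{C}_w$. The symbol $\int$ denotes the sum over $v$ of the average over $w\mid v$. Vectors and functions carry the maximum norm $\|\cdot\|_w$. For $x\neq0$ put $h(x)=\int\log\|x\|_w\ge0$, and put $h^+(x)=h(1,x)$. We write $x^{[a]}$ for the coordinatewise $a$-th power.

We have $\hh=\int\hh_w$, where the local heights $\hh_w\ge0$ of \cite{Po1} satisfy
\[\hh_w(x+y)\le\max(\hh_w(x),\hh_w(y)),\qquad \hh_w\circ\phi_a=(\deg\phi_a)\hh_w,\qquad \bigl|\hh_w(x)-\log^+|x|_w\bigr|\le\gamma_w.\]
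Here $\gamma_w$ depends only on $v$ and is almost always $0$. Put $\gamma=\int\gamma_w$. For a finite set $V$ put $\hh(V)=\int\max_{x\in V}\hh_w(x)$. Replacing $V$ by its $\F_q$-span does not change $\hh(V)$. By the product formula,
\begin{equation}\label{E:pf}
x\ne0\text{ and }|x|_w\le e^{-T}\text{ on a set of measure }\ge s\quad\Longrightarrow\quad sT\le\gamma+\hh(x).
\end{equation}

\begin{lemma}\label{L:U}
There is a torsion-free $A[\G]$-submodule $\U$ of $\phi(K(\phi_{\tor}))$ such that it suffices to prove Theorem~\ref{T:main} for $\alpha\in\U$.
\end{lemma}

\begin{proof}
Choose coprime nonconstant $a_1,a_2\in A$, congruent to $1$ modulo the level of $\G$. Let $\sigma_i\in\G$ be the scalar which is $a_i$ at primes not dividing $a_i$, and $1$ elsewhere. The operator $\xi=(\sigma_1-\phi_{a_1})(\sigma_2-\phi_{a_2})$ commutes with $A[\G]$ and kills $\phi_{\tor}$. If $(\sigma_i-\phi_{a_i})x$ is torsion, then $\hh(x)=(\deg\phi_{a_i})\hh(x)$, so $x$ is torsion. Hence $\xi$ sends non-torsion points to non-torsion points, and $\hh(\xi x)=O(\hh(x))$. Let $\U$ be its image.
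\end{proof}

The next lemma is Ogg's gonality argument \cite{Ogg}.

\begin{lemma}\label{L:ogg}
There is $c_0>0$ such that $h^+(y)\ge c_0$ for all $y\in K_{\tor}\setminus k$.
\end{lemma}

\begin{proof}
The local degrees of $K(\phi[N])/K$ above $\infty$ are bounded. So the curve of $K_N$ has $\gg[K_N:K_1]$ points over a fixed finite field $\F_{q'}$. At these points $y$ agrees with its composite with the $q'$-Frobenius of the curve. Hence their number is at most $(1+q')\deg y$.
\end{proof}

Fix a separating element $\theta_0\in K$. We call a prime $\lambda$ \emph{large} if it lies outside a finite set, which we enlarge finitely many times. For large $\lambda$ we require that $\GL_r(A_\lambda)\subset\G$, and that at each $v\mid\lambda$ the following hold: $K/F$ is unramified, $\phi$ has good reduction, $\gamma_w=0$, and $\theta_0-\theta_0(v)$ is a uniformizer. Constants in statements about large primes never depend on the prime.

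For any prime $\lambda$, put $\F=A/\lambda$ and $Q=\#\F=q^m$. Choose $t\in A$ with $\ord_\lambda t=1$, so that $A_\lambda=\F[[t]]$. We write $\theta$ for $t$ viewed in $K$. Let $\iota_j=\iota_0^{q^j}$, for $j\in\mathbb{Z}/m$, be the $\F_q$-embeddings $\F\to k$. For each $i$ fix a place $v_i\mid\lambda$ at which reduction induces $\iota_i$. At $v_i$ we use a uniformizer $\pi\in K_1$ and the derivation $\partial=d/d\pi$. For large $\lambda$ we take $\pi=\theta_0-\theta_0(v_i)$.

Recall that $\mathcal M=K_1\{\tau\}$ is projective of rank $r$ over $A\otimes K_1$ \cite[\S5.4]{Goss}. For $\mu\in\mathcal M$ and $x\in\phi[\lambda^\infty]$, let
\[\mu_j(x)=-\sum_{a\in\F^\times}\iota_j(a)^{-1}\mu(ax).\]
This is the $\iota_j$-semilinear part of $\mu$. We have $(\tau\mu)_{j+1}=\mu_j^q$. By the Moore determinant, the $\mu_j$ span over $\Omega$ all the $\iota_j$-semilinear functions on $\phi[\lambda]$.

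Finally, we use a standard fact about matrices over an algebraically closed field:
\begin{equation}\label{E:ad}
\text{a proper conjugation-stable subspace of $M_r$ is scalar or traceless.}
\end{equation}

\subsection{Ramification at a fixed prime}

The next lemma is a form of Fontaine's ramification bound \cite{Fon}.

\begin{lemma}\label{L:taylor}
There is $c_\lambda>0$ with the following property. Let $w\mid v_i$, $n\ge1$, $\ord_\lambda N\le n$ and $g\in K_N$. The Taylor series of $g$ under $\pi\mapsto\pi+\epsilon$ converges for $|\epsilon|<c_\lambda|\theta|^n$, and has constant absolute value there. Hence $|\partial g|\le c_\lambda^{-1}|\theta|^{-n}|g|$. For large $\lambda$ we can take $c_\lambda=e^{-1/(Q-1)}$.
\end{lemma}

\begin{proof}
We work in the Tate algebra of a disc $|\epsilon|\le R<e^{-1}$. Let $\phi^\epsilon$ be the expansion of $\phi$. Choose $\rho_0$ so that the ball of radius $\rho_0$ is stable under $\phi_a^\epsilon$ for a finite set of generators $a$ of $A$. Then every $\phi_a^\epsilon$ is $1$-Lipschitz on this ball. Since $\phi_{\tor}$ is bounded, we have $\|\phi_a^\epsilon(x)-\phi_a(x)\|\le CR$ for torsion $x$ and for the generators. If $CR\le\rho_0$, this extends to all $a$ by induction.

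Choose $\rho_1<\rho_0$ so small that, on the ball of radius $\rho_1$, the linear term dominates in $\phi_t^\epsilon$ and in all $\phi_a^\epsilon$ with $a\notin\lambda$. A point $x\in\phi[N]$ is killed by some $at^n$ with $a\notin\lambda$. If $CR\le|\theta|^n\rho_1$, the equation $\phi^\epsilon_{at^n}(x+y)=0$ has a solution with $\|y\|\le\rho_1$, and $x+y$ is the Taylor series of $x$. So the field $K_N$ maps into the Tate algebra. Its nonzero elements become units, and units have constant absolute value.

For large $\lambda$ we can take $C=\rho_0=1$ and any $\rho_1<e^{-1/(Q-1)}$, because the reduction of $\phi_t$ is divisible by $\tau^m$.
\end{proof}

The matrix $E$ in the next proof is an analogue of Sen's operator \cite{Sen}.

\begin{proposition}\label{P:fixed}
For each prime $\lambda$, the points of $\U$ of sufficiently small height have bounded level at $\lambda$.
\end{proposition}

\begin{proof}
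Fix $w\mid v_i$. Choose a radius $\rho$ in the value group with $|\theta|<\rho<|\theta|^{1/q}$ and $\rho^{q/p}\ge|\theta|^{2/3}$. Extend $\iota_j$ to $A_\lambda\to k[[z]]$ by $t\mapsto z$.

\emph{Step 1: period matrices.} Let $x_a=(x_{a,1},x_{a,2},\dots)$, for $1\le a\le r$, be a basis of the Tate module, with $tx_{a,l+1}=x_{a,l}$. To $\mu\in\mathcal M$ attach the row
\[R_j(\mu)=\Bigl(\sum_{l\ge0}\mu_j(x_{a,l+1})z^l\Bigr)_a .\]
Its coefficients are bounded, and $R_j(\mu\phi_a)=\iota_j(a)R_j(\mu)$.

We claim that these rows have rank $r$ at every $z_0$ with $|z_0|\le\rho$. This holds near $0$. Suppose it fails at $(j,z_0)$. Then the rows coming from $\tau\mathcal M$ have rank less than $r$ at $(j+1,z_0^q)$. Since $z_0^q\ne\theta$, the relation $R_{j+1}(\phi_t)=zR_{j+1}(1)$ shows that these rows span all the others there. So the claim fails at $(j+1,z_0^q)$, and iteration gives a contradiction.

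The Tate algebra of $|z|\le\rho$ over $K_{1,v_i}$ is a principal ideal domain, and $K_1[z]$ is dense in it. Hence some $r$ elements of $\mathcal M$ have rows forming a matrix $X_j(z)$ which is invertible on this disc. We have $\sigma X_j=X_j\iota_j(\sigma)$.

Differentiating $R_j(\phi_a)=\iota_j(a)R_j(1)$ gives
\[(\iota_j(a)-a)\,\partial R_j(1)=R_j(\partial\phi_a).\]
For $j\ne i$ the first factor is a unit for some $a$, so $\partial X_j$ has bounded coefficients. For $j=i$ take $a=t$. Up to a series with bounded coefficients, $\partial X_i$ equals $X_i(\theta)E/(z-\theta)$, where
\[E=X_i(\theta)^{-1}\mu^0R_i(\partial\phi_t)(\theta)\]
and $\mu^0$ is the column of constant terms of the $r$ chosen elements. The constant term map factors through the fibre of $\mathcal M$ at $z=\theta$, so $\Tr E=\partial\theta\ne0$. Since $E$ has rank one, \eqref{E:ad} shows that its conjugates span $M_r$. By compactness there is $c>0$ such that every $B\in M_r(A_\lambda)\setminus tM_r(A_\lambda)$ has a $\G$-conjugate satisfying
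\begin{equation}\label{E:B}
|\Tr(\iota_i(B)(\theta)E)|\ge c.
\end{equation}

\emph{Step 2: an element with a large derivative.} Fix a large integer $b$. Let $\alpha\in\U$ have level $n$, large in terms of $b$. Take $L=K_N$ containing $\alpha$, with $\ord_\lambda N=n$, and put $L'=K_{N/\lambda^b}$. Identify $H=\Gal(L/L')$ with $M_r(A/\lambda^b)$ through $u\mapsto1+t^{n-b}u$. Let $H_0\subset H$ be the subgroup fixing all conjugates of $\alpha$.

The group $H_0$ does not contain $t^{b-1}H$. So it is killed by a character
\[\psi(u)=\Tr_{\F/\F_p}\bigl([t^{b-1}]\Tr(Bu)\bigr)\]
with $B\notin tM_r(A_\lambda)$, where the bracket extracts a coefficient. As $H_0$ is normalized by $\G$, we may assume \eqref{E:B}.

Write $X_j=\sum X_{j,l}z^l$ and $Z_j=\sum_{l<b}X_{j,n-b+l}z^l$. Put
\[y=\sum_j\sum_{0\le s<f}\bigl([z^{b-1}]\Tr(\iota_j(B)X_j^{-1}Z_j)\bigr)^{p^s}.\]
Then $u\in H$ sends $y$ to $y+\psi(u)$, so $y\in L^{H_0}$. We have $|y|\ll\rho^{-bq/p}\le|\theta|^{-2b/3}$. Step 1 gives
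\[\partial y=-\theta^{-n}\bigl(\Tr(\iota_i(B)(\theta)E)+O((|\theta|/\rho)^b)\bigr)+O_b(1).\]
Thus $|\partial y/y|\gg|\theta|^{-n+2b/3}$, with a constant independent of $b$.

\emph{Step 3: a congruence.} Let $\varpi$ be a uniformizer of $L^{H_0}$ at $w$. Then $|\partial y/y|\le|\partial\varpi/\varpi|$. Differentiate the Eisenstein equation of $\varpi$ over $L'_w$ and apply Lemma~\ref{L:taylor}. This gives
\[|\partial\varpi/\varpi|\ll|\theta|^{b-n}\prod_{\sigma\ne1}|\sigma\varpi/\varpi-1|^{-1},\]
where $\sigma$ runs over the local Galois group. For $b$ large, some $\sigma\ne1$ in $H/H_0$ therefore satisfies
\begin{equation}\label{E:cong}
|\sigma g-g|_w\le e^{-2\kappa}|g|_w\quad(g\in L^{H_0}),\qquad \kappa=1/(2\#H).
\end{equation}
The centralizer of $H$ in $\G$ has bounded index. So \eqref{E:cong} holds on a set of places $w$ whose measure is bounded below. Replacing $\alpha$ by a conjugate, we may assume that $\beta=\sigma\alpha-\alpha\ne0$.

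\emph{Step 4.} There is a radius $\rho_*$ such that, under iteration of $\phi_t$, smaller discs about $0$ shrink to $0$ and larger ones exhaust $\mathbb{C}_w$. Fix $l$ such that $\phi_{t^l}$ maps the disc of radius $\rho_*e^\kappa$ onto a disc of radius at least $e^{\gamma_w+1}$. We may assume from the start that $\phi[t^l]\subset L'$.

Outside a set of places of measure $O(\hh(\alpha))$, the point $\alpha$ lies within $\rho_*e^\kappa$ of some $\zeta\in\phi[t^l]$. Then \eqref{E:cong} for $g=\alpha-\zeta$ gives $|\beta|_w\le\rho_*e^{-\kappa}$. A bounded iterate of $\phi_t$ makes $\beta$ as small as we wish at these places. It remains nonzero because $\U$ is torsion-free. This contradicts \eqref{E:pf} when $\hh(\alpha)$ is small.
\end{proof}

\subsection{Bases of negative height}

Let $B=k^d$ be a representation of $\G$ with finite image. A vector of $B\otimes K_{\tor}$ is \emph{rational} if it is fixed by the diagonal action. A subspace of $B\otimes\Omega$ is rational if rational vectors span it. Let $B^{(s)}$ be the twist of $B$ by the $p^s$-th power map of $k$.

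We say that $B$ has \emph{complexity at most $C$} if $d\le C$ and every $B^{(s)}$, for $s\in\mathbb{Z}$, has a basis of rational vectors with $h^+\le C$. Bounded complexity passes to duals, to tensor products and, by taking echelon bases, to subquotients.

The next lemma is a uniform ampleness statement. As in \cite{Har}, we prove it by pulling back under Frobenius.

\begin{lemma}\label{L:ample}
For all $C,\eta>0$ there is $c>0$ with the following property. Let $B$ have complexity at most $C$, and let $v$ lie above a large prime. Let $x_1,\dots,x_l$ be rational vectors and $\kappa\in\mathbb{Q}$. Suppose that, for every proper subrepresentation $B_1$, some $x_a$ has distance at least $e^{\eta-\kappa}$ from $B_1\otimes\Omega$ at $w\mid v$.

For $w\mid v$, let $\|\cdot\|'_w$ be the norm whose unit ball is generated by the standard one and the vectors $sx_a$ with $|s|\le e^\kappa$. For other $w$, let it be the standard norm. Then $B\otimes\Omega$ has a basis of vectors $b$ with $\int\log\|b\|'_w\le-c$.
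\end{lemma}

\begin{proof}
Let $s\ge1$, and let $S\ne0$ be a rational subspace of the dual of $B^{(s)}$. Let $H_s(S)$ be the maximum of the Pl\"ucker height of $S$ and the numbers $p^s\kappa+\log\|x_a^{[p^s]}|_S\|_w$, for $w\mid v$. We use three facts.

(i) $H_s(S)\ge\min(c_0,\eta)$. Otherwise $S$ is defined over $k$ by Lemma~\ref{L:ogg}. It is then a subrepresentation, and the hypothesis gives $H_s(S)\ge p^s\eta$.

(ii) Let $\partial$ act on coordinates. If $S$ is $\partial$-stable, its echelon basis consists of $p$-th powers. Their $p$-th roots span a rational subspace $S_1$ with $H_{s-1}(S_1)=H_s(S)/p$.

(iii) If $S$ is not $\partial$-stable, then $H_s(S+\partial S)=O(H_s(S)+1)$. To see this, choose a rational basis $X$ of bounded height consisting of $p$-th powers. In this basis $S$ is a subspace of $K_1^d$. Its echelon basis, the derivatives of that basis, and all their minors have height $O(H_s(S)+1)$. So the nonzero ones have valuations $O(H_s(S)+1)$ at $v$. Pairing with $x_a^{[p^s]}$ takes rational vectors to $K_1$ and commutes with $\partial$, and $|\partial y|_v\le e|y|_v$ on $K_1$. This proves (iii).

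By (i), we can apply (ii) only $O(\log(2+H_s(S)))$ times in a row. We can apply (iii) at most $d$ times in all. Hence, given $H$, there is $s=s(C,\eta,H)$ such that $H_s(S)>H$ for all $S$.

For this $s$, take the trivial bundle with basis $X$ on the curve of $K_1$. Let $\mathcal E$ be the subsheaf on which every $x_a^{[p^s]}$ has order at least $\lfloor p^s\kappa\rfloor$ at $v$. If $D$ is an effective divisor and $H$ is large in terms of $\deg D$, then $\mathcal E(D)$ has no nonzero section. By Serre duality, $\mathcal E^\vee(-D')$ is globally generated for a divisor $D'$ of degree $\deg D-O(1)$. For $\deg D$ large, its sections give a basis of $B^{(s)}\otimes\Omega$ of height at most $-1$ for the twisted norms. Take $p^s$-th roots.
\end{proof}

\subsection{Local structure at a large prime}

In this subsection and the next two, $\lambda$ is large. For $1\le s\le m$ put $d_s=q^{m-s}/(Q-1)$. A character $\chi$ of inertia has a \emph{valuation} in $\mathbb{Q}/\mathbb{Z}$, namely the order of any nonzero $y$ with $\sigma y=\chi(\sigma)y$.

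\begin{lemma}\label{L:one}
Let $V_j$ be the representation $\sigma\mapsto\iota_j(\sigma\bmod\lambda)$, and let $w\mid v_i$.
\begin{enumerate}
\item $V_j$ has bounded complexity.
\item There are integral matrices $X_j$ with $\sigma X_j=X_j\iota_j(\sigma)$ and $|\det X_{i-s}|=e^{-d_s}$.
\item One character of inertia on $V_{i-s}$ has valuation $d_s+O(1/Q)$. The others have valuation $O(1/Q)$.
\item The field $K_{1,v_i}(\phi[\lambda])$ has an element of trace $1$ and of absolute value at most $e^{1/(Q-1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta_1,\dots,\zeta_r$ be a basis of $\phi[\lambda]$, and consider the rows $(\mu_j(\zeta_a))_a$. They span a $K_1$-space of dimension $r$. It is generated by the rows of boundedly many powers of $\tau$, and these have bounded height because torsion points satisfy $|x|_w\le e^{\gamma_w}$. This proves (1).

For (2), let $\Lambda_j$ be the lattice of rows of those $\mu$ which are integral at $v_i$. Let $X_j$ be a basis of it. Let $\Lambda_j^+$ be the sublattice coming from $\mu$ without constant term. It has basis $X_{j-1}^{[q]}$. The quotient $\Lambda_j/\Lambda_j^+$ is cyclic and is killed by all $a-\iota_j(a)$. So it is zero for $j\ne i$, and has length at most one for $j=i$. If the length were zero, all $\det X_j$ would be units, and reduction would be injective on $\phi[\lambda]$. This is false. So the length is one, and comparing determinants gives (2).

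The kernel of reduction in $\phi[\lambda]$ has order $Q^h$ with $h\ge1$. By the Newton polygon of $\phi_t$, its nonzero points $x_0$ have valuation $1/(Q^h-1)$. The reductions of the functions $(x/x_0)^{q^b}$, for $0\le b<hm$, are independent, $\iota_{i+b}$-semilinear, and eigenvectors for inertia. The characters have valuation $q^b/(Q^h-1)$. Inertia acts trivially on the \'etale quotient. This proves (3).

For (4), let $\varpi$ be a uniformizer. The trace of $\partial\varpi/\varpi$ is the logarithmic derivative of a uniformizer of $K_{1,v_i}$, so it has absolute value $e$. Now use Lemma~\ref{L:taylor}.
\end{proof}

Let $n=\ord_\lambda N\ge1$, and put
\[L=K_N,\qquad L'=K_{N/\lambda},\qquad H=\Gal(L/L').\]
For $n=1$ we have $H=\GL_r(\F)$. For $n\ge2$ we identify $H$ with $M_r(\F)$ through $u\mapsto1+t^{n-1}u$. For $g\in L$, let $F_g$ be the function $\sigma\mapsto\sigma g$ on $H$. If a subspace $R\subset\Fun(H,k)$ is stable under left translation, then by Galois descent $R\otimes\Omega$ is spanned by functions $F_g$.

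For an algebraic representation of $\GL_r$ of bounded degree, every $\GL_r(\F)$-stable subspace is $\GL_r(k)$-stable, since $Q$ is large. We use this without further comment.

\begin{lemma}\label{L:high}
For each $i$ there is a matrix $E_i$, rational in $\End(V_i)$, with the following properties at $w\mid v_i$. Let $\mathcal B_w$ be the ball generated by the standard unit ball of $M_r$ and by the $sE_i$ with $|s|\le e^{1/3}$.
\begin{enumerate}
\item We have $\|E_i\|\le e^{1/(Q-1)}$. With unit balls $\mathcal B_w$ above $v_i$ and standard ones elsewhere, $M_r(\Omega)$ has a basis of height at most $-c_1$, where $c_1>0$ is a constant.
\item If $n\ge2$, there is $Y\in M_r(L)$ which $u\in H$ sends to $Y+\iota_i(u)$, with
\[\|Y\|\le e^{1/(Q-1)},\qquad\|\partial Y+\theta^{-n}E_i\|\le e^{n-1+O(1/Q)}.\]
\item Let $n\ge2$, and suppose that $F_g(u)=g+\sum_\varsigma\Tr(s_\varsigma\varsigma(u))$, where $\varsigma$ runs over all field embeddings $\F\to k$. Then
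\[|\Tr(s_{\iota_i}E_i)|\le\max\bigl(e^{-n}|\partial g|,\ e^{-1/3}\|F_g\|\bigr).\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the basis $X$ of $\Lambda_i$ so that its first row comes from $\mu=1$ and its other rows come from positive powers of $\tau$. Let $P$ be the matrix whose first row is the row of $\partial\phi_t$, and whose other rows are zero. Put $E_i=X^{-1}P$. It has rank one, and its trace is congruent to the unit $\partial\theta$. So it has distance at least $1$ from the traceless matrices and, if $r\ge2$, from the scalars. By \eqref{E:ad}, Lemma~\ref{L:ample} gives (1).

Choose $x_a\in\phi[\lambda^n]$ with $t^{n-1}x_a=\zeta_a$. Form $Z$ from the $x_a$ as $X$ was formed from the $\zeta_a$, and put $Y=X^{-1}Z$. All rows of $X$ and $Z$ but the first have derivative zero. For $x\in\phi[\lambda^n]$ we have
\[\partial x=-\sum_{l<n}\theta^{-l-1}(\partial\phi_t)(t^lx).\]
Since $\partial Y=X^{-1}(\partial Z-\partial X\cdot Y)$, this gives (2).

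In (3) the $s_\varsigma$ have entries in $L'$ and norm at most $\|F_g\|$. Write $\varsigma=\iota_i^{p^a}$ with $p^a\le Q/p$. Then $g=g_0+\sum\Tr(s_\varsigma Y^{[p^a]})$, where $g_0\in L'$ and $|g_0|\le e^{1/2+O(1/Q)}\|F_g\|$. Differentiate, and apply (2) and Lemma~\ref{L:taylor} for $L'$.
\end{proof}

\subsection{Construction of a multiplier}

For $n=1$, let $T\subset H$ be the group of matrices $\mathrm{diag}(u,1,\dots,1)$, with $u\in\F^\times$. For $n\ge2$, let $T\simeq\F$ be any one of the $r^2$ coordinate lines of $H$.

A function on $T$ is a unique combination of monomials $\iota_0(u)^\nu$. Here $\nu\in\mathbb{Z}/(Q-1)$ if $n=1$, and $0\le\nu\le Q-1$ if $n\ge2$. The $\nu$ which occur are its \emph{exponents}. Rewrite the monomial as $\iota_i(u)^{\nu_i}$, with $\nu_i$ in the same range, and put
\[x_i(\nu)=\nu_i/(Q-1).\]
This lies in $\mathbb{R}/\mathbb{Z}$ if $n=1$, and in $[0,1]$ if $n\ge2$. In both cases let $\langle\nu\rangle_i$ be its distance from $0$. Note that $x_{i-1}\equiv qx_i$ modulo $1$. Fix $\eta=1/(6q)$.

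Let $\mathcal P_j$ be the space of polynomials of degree at most $r^2(q-1)$ in the entries of $\iota_j(\sigma)$, for $\sigma\in H$. The product map $\bigotimes_j\mathcal P_j\to\Fun(H,k)$ is onto. We have
\begin{equation}\label{E:tail}
r^2(q-1)\sum_{s>l}d_s\le r^2q^{-l}.
\end{equation}

\begin{proposition}\label{P:forms}
There are constants $l_0,c_2>0$ with the following property. Let $I\subset\mathbb{Z}/m$ be nonempty, with cyclic gaps at least $l_0$. Then there are left-stable subspaces
\[\Fun(H,k)=\mathcal F_0\supset\mathcal F_1\supset\dots\supset\mathcal F_s=\mathcal F(I)\]
and finite sets $\mathcal L_a$ of linear forms on $\Fun(H,\Omega)$ such that:
\begin{enumerate}
\item The common kernel of $\mathcal L_a$ on $\mathcal F_{a-1}\otimes\Omega$ is $\mathcal F_a\otimes\Omega$.
\item Each $\ell\in\mathcal L_a$ has a function $\beta_\ell(w)$ with $\int\beta_\ell\le-c_2\#I$. Away from the $v_i$ with $i\in I$, we have $\|\ell\|_w\le e^{\beta_\ell(w)}$. Above these places, $|\ell(F_g)|_w\le e^{\beta_\ell(w)}$ whenever $F_g\in\mathcal F_{a-1}\otimes\Omega$ and $\|F_g\|_w\le1$.
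\item Every exponent $\nu$ of the restriction to $T$ of a function in $\mathcal F(I)$ has $\langle\nu\rangle_i<\eta$ for some $i\in I$.
\end{enumerate}
If $n=1$, then $s=1$, and above the $v_i$ we have $|\ell(F_g)|_w\le e^{\beta_\ell(w)}\max(1,\|F_g\|_w)^{O(1)}$ for all $g\in L$.
\end{proposition}

\begin{proof}[Proof for $n=1$]
Choose $l_0$ with $r^2q^{-l_0}\le\eta/6$. For $i\in I$, let $B_i=\bigotimes_{s=1}^{l_0}\mathcal P_{i-s}$. Through $\iota_{i-l_0}$ this is an algebraic representation of bounded degree and bounded complexity. Call a weight $(\mu_1,\dots,\mu_r)$ \emph{heavy} if $\mu_1d_{l_0}$ has distance at least $\eta/2$ from $\mathbb{Z}$. Let $B_i^0$ be the smallest subrepresentation such that $B_i/B_i^0$ has no heavy weight. Let $x_1,x_2,\dots$ generate the lattice of rational vectors of $B_i^0$ of norm at most $e^{1-\eta/4}$ at $v_i$.

Let $B'\subsetneq B_i^0$ be a subrepresentation. Then $B_i^0/B'$ has a heavy weight. By Lemma~\ref{L:one}(3), it has an inertia subquotient of dimension one containing an invariant vector of norm between $e^{\eta/3}$ and $e^{1-\eta/3}$. Lift this vector with the same norm, and average it over inertia using Lemma~\ref{L:one}(4). We get an invariant vector of norm at most $e^{1-\eta/4}$, at distance at least $e^{\eta/3}$ from $B'$. It lies in the completion of our lattice, so some $x_a$ is at least as far from $B'$. Thus Lemma~\ref{L:ample} applies with $\kappa=-\eta/6$.

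Let $\mathcal L_1$ consist of the forms
\[\ell(\Phi)=\sum_{\sigma\in H}\Phi(\sigma)P(\sigma)\prod_{i\in I}b_i(\sigma).\]
Here $b_i$ runs over the basis of $B_i^0\otimes\Omega$ just obtained, and $P$ runs over the monomials in the remaining factors $\mathcal P_j$. Put $\beta_\ell=\sum_i\log\|b_i\|'$, and define $\mathcal F_1$ by (1).

The bound in (2) is clear away from the $v_i$. Let $w\mid v_i$. By Lemma~\ref{L:one}(2) and \eqref{E:tail}, a monomial in the factors outside $B_i$ is a combination of rational vectors $P'$ of norm at most $1$, with coefficients at most $e^{\eta/6}$. The sum $\sum_\sigma F_g(\sigma)x_a(\sigma)P'(\sigma)$ lies in $L'$, which is unramified at $v_i$. If $\|F_g\|<e^{\eta/4}$, its absolute value is less than $e$, hence at most $1$. This proves (2). Scaling $g$ by a power of $\pi$ gives the last assertion.

Finally, every composition factor of $\mathcal F_1^\vee$ occurs in a tensor product with a factor $B_i/B_i^0$. By \eqref{E:tail}, the other factors change $x_i$ by at most $\eta/6$. This proves (3).
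\end{proof}

\begin{proof}[Proof for $n\ge2$]
For $i\in I$, let $i^-$ be the preceding element of $I$. Let $Q_i$ be $q$ raised to the gap between them, and put $U_i=\iota_{i^-}(u)$. A function on $H$ is a unique polynomial in the matrices $U_i$, with degree less than $Q_i$ in each entry of $U_i$. Its maximum norm is the Gauss norm of this polynomial.

\emph{Claim.} Let $w\mid v_i$ and $\|F_g\|\le1$. If $F_g$ has total degree at most $Q_i/2$ in $U_i$, then it is bounded by $e^{3r^2/Q_i}$ when $U_i\in\mathcal B_w^{[1/Q_i]}$ and the other variables are integral.

To prove this, view $F_g$ as a polynomial in the single matrix $U=\iota_i(u)$, so that $U_i=U^{[Q/Q_i]}$. For $l_0$ large its degree is at most $3Q/5$. We have $F_g(U)=P(Y+U)$, where $P$ has coefficients in $L'$. On the polydisc of radius $e^{1/(Q-1)}$, the polynomial $P$ has norm at most $e^{3/5+O(1/Q)}$.

Let $|s|\le e^{1/3}$ and $\epsilon=s\theta^n$. By Lemma~\ref{L:taylor}, Taylor expansion at $\epsilon$ gives an isometric embedding of $L'$ in $\mathbb{C}_w$. Extend it to an isometric embedding $x\mapsto x^*$ of $L$. It changes elements of $L'$ by a relative error at most $e^{-2/3+O(1/Q)}$. Apply it to $Y^{[Q]}-Y$, which has entries in $L'$ and norm at most $e^{1+O(1/Q)}$. By Lemma~\ref{L:high}(2), the matrix $y=Y^*-Y$ satisfies
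\[\|y^{[Q]}-y-sE_i\|\le1,\qquad\text{hence}\qquad\|y\|\le e^{1/Q}.\]
The polynomial $P^*(Y+y+U)$ has Gauss norm at most $1$. Since $3/5<2/3$, so does $P(Y+y+U)=F_g(U+y)$. This translation moves $U_i$ by $(sE_i)^{[1/Q_i]}$, up to an error of norm at most $e^{1/(QQ_i)}$. Undoing this error, and the translation in the other variables, costs a factor at most $e^{3r^2/Q_i}$. This proves the claim.

Consider the multidegrees $D=(D_i)_{i\in I}$. Among those with $D_i\ge\eta Q_i/2$ for all $i$, remove a maximal one at each step. The monomials that remain span the spaces $\mathcal F_a$. They are translation-stable, and (3) holds for $l_0$ large.

Let $D$ be removed at step $a$, and put $\eta_1=\eta/(2pr^2)$. In a monomial of multidegree $D$, some entry of $U_i$ has an exponent whose leading $p$-adic digit has place value between $\eta_1Q_i$ and $Q_i/2$. So a nonzero form of multidegree $D$ has a nonzero Hasse derivative of some multidegree $D'$, with $\eta_1Q_i\le D_i'\le Q_i/2$ for all $i$.

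Define the forms in $\mathcal L_a$ as follows. Take the component of multidegree $D$. Apply a Hasse derivative leading to such a $D'$. Then take a coefficient with respect to the bases $b^{[1/Q_i]}$, where $b$ runs over the basis of Lemma~\ref{L:high}(1) for $i$. Property (1) holds.

Let $w\mid v_i$, and let $g$ be as in (2). Hasse derivatives commute with translations, so they lie in $k[H]$. They therefore send $F_g$ to functions $F_{g'}$ of norm at most $1$. Differentiate to order $D_i-D_i'$ in $U_i$, and to order $D_j$ in each other $U_j$. Since $D$ is maximal, the result has degree at most $D_i'$ in $U_i$, and its part of that degree comes from the component of multidegree $D$. The claim bounds this part.

Cauchy's inequality now bounds each $\ell(F_g)$ by the corresponding monomial in the norms of the vectors $b^{[1/Q_i]}$, with an extra factor $e^{3r^2/Q_i}$ above $v_i$. So $\int\beta_\ell\le(-c_1\eta_1+3r^2q^{-l_0})\#I$. This proves (2) for $l_0$ large. We use the same $l_0$ for $n=1$.
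\end{proof}

\begin{proposition}\label{P:mult}
There is a constant $M_0$ with the following property. Fix $M\ge1$ and $\delta>0$. Suppose that $Q$ is large and that $\alpha\in L$ has small height, both in terms of $M$ and $\delta$. Then for each $W\subset\mathbb{Z}/m$ with $\#W\le M$ there is a nonzero function $\Phi:T\to\Omega$ such that:
\begin{enumerate}
\item each exponent $\nu$ of $\Phi$ has $x_i(\nu)\in[0,\delta]$ for all $i\in W$;
\item each exponent $\nu$ of $\Phi F_\alpha|_T$ has $\langle\nu\rangle_i\ge\eta$ for at most $M_0$ indices $i\in W$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $M_1$ with $c_2M_1\ge\gamma+2$, and put $M_0=2l_0M_1$. Choose $l$ with $3r^2q^{-l}\le\min(\delta,1/M_1)$. Let $R\subset\Fun(H,k)$ be the image of the tensor product of those $\mathcal P_j$ with $j\notin W-\{1,\dots,l\}$. It is left-stable. The singular matrices form a proportion $O(1/Q)$, so
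\[\dim R\ge\tfrac12q^{-r^2lM}\#H.\]

For $i\in W$ and $w\mid v_i$, let $\Lambda$ be the lattice of $g\in L$ with $F_g\in R\otimes\Omega$ and $\|F_g\|_w\le1$. Every element of $R$ is a combination of these $F_g$, with coefficients at most $e^{1/M_1}$. For $n=1$ this follows from Lemma~\ref{L:one}(2) and \eqref{E:tail}. For $n\ge2$ we use monomials in the $Y^{[q^{m-s}]}$, rescaled by elements of $L'$; its ramification index is at least $Q-1$.

Let $I\subset W$ have $M_1$ elements, with gaps at least $l_0$. Put
\[R_a=\{\Phi\in R\otimes\Omega:\Phi F_\alpha\in\mathcal F_a\otimes\Omega\}.\]
These spaces are spanned by functions $F_g$. We claim that the codimension $\rho$ of $R_s$ is at most $\#H\cdot\hh(\alpha)$.

From each $\mathcal L_a$ choose forms $\ell$ such that the maps $\Phi\mapsto\ell(\Phi F_\alpha)$ form a basis of $(R_{a-1}/R_a)^\vee$. Let $\omega\ne0$ be the exterior product of these $\rho$ maps, and let $\beta=\sum\beta_\ell$. Away from the $v_i$ with $i\in I$, the Cauchy--Binet formula gives
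\[\log\|\omega\|_w\le\beta(w)+\rho\gamma_w+\sum_{\sigma\in H}\hh_w(\sigma\alpha).\]

For $w\mid v_i$, let $\Lambda'=\{g\in\Lambda:\|F_{g\alpha}\|_w\le1\}$. The determinant of $\Lambda'$ in $\Lambda$ has absolute value at least $\prod_\sigma\max(1,|\sigma\alpha|_w)^{-1}$. In a basis of $\Lambda'$ adapted to the flag $(R_a)$, our maps give a block triangular matrix. Proposition~\ref{P:forms}(2) bounds its diagonal blocks. Therefore
\[\log\|\omega\|_w\le\beta(w)+\rho/M_1+\sum_{\sigma\in H}\hh_w(\sigma\alpha).\]
Integrating, we get $0\le h(\omega)\le\rho(-c_2M_1+\gamma+1)+\#H\cdot\hh(\alpha)$. This proves the claim.

There are at most $2^M$ sets $I$. So for small $\hh(\alpha)$ there is $\Phi\ne0$ in $R\otimes\Omega$ with $\Phi F_\alpha\in\mathcal F(I)\otimes\Omega$ for all of them. These conditions are stable under the Galois action $\Phi\mapsto\sigma^{-1}(\Phi(\sigma\,\cdot))$. Hence we may assume that $\Phi$ does not vanish at the identity. Restrict it to $T$. Then (1) follows from \eqref{E:tail}. Property (2) holds because any set of more than $M_0$ indices in $W$ contains a set $I$ as above.
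\end{proof}

\subsection{Removal of the multiplier}

\begin{theorem}\label{T:digits}
There are constants $M_2,c_3>0$ such that, if $\lambda$ is large, $\alpha\in L$ and $\hh(\alpha)<c_3$, then every exponent $\nu$ of $F_\alpha|_T$ has $\langle\nu\rangle_i\ge2\eta$ for at most $M_2$ indices $i$.
\end{theorem}

\begin{proof}
Put $\delta_1=\eta q^{-M_0}/4$, $\delta=\delta_1/(4q^2)$ and $M_2=\lceil2M_0/\eta\rceil$. We apply Proposition~\ref{P:mult} with $M=M_2+1$. Let $\xi=1/(q+1)$ if $n=1$, and $\xi=1$ if $n\ge2$.

\emph{Step 1: the exponents have a gap.} Put $a_0=\lceil(1-\xi)(Q-1)\rceil$ and
\[S_i(a)=\sum_{u\in T}F_\alpha(u)\,\iota_i(u)^{a_0+a}.\]
Take the multiplier $\Phi=\sum_{b\le\delta Q}\Phi_b\iota_i(u)^b$ for $W=\{i-M_0,\dots,i\}$. If $x_i(\nu)\in[\xi-2\delta_1,\xi]$, then $\langle\nu\rangle_j\ge\eta$ for every $j\in W$. So $\Phi F_\alpha$ has no such exponent, which means that
\[\sum_b\Phi_bS_i(a+b)=0\qquad(0\le a\le\delta_1Q).\]
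Thus on $[0,\delta_1Q]$ the sequence $S_i$ agrees with a linear recurrent sequence of order at most $\delta Q$. Two such sequences are equal once they agree for $2\delta Q$ terms. Let $Z_i$ be the set of roots of the minimal recurrence, so that $\#Z_i\le\delta Q$.

We have $q^2a_0\equiv a_0+a_1\pmod{Q-1}$ with $0\le a_1<q^2$, and $a_1=0$ if $n\ge2$. Hence $S_{i+2}(a)=S_i(a_1+q^2a)$, and so $Z_{i+2}\subset Z_i^{q^2}$. Going round the indices gives $Z_i\subset Z_i^{Q^2}$. These finite sets are therefore equal, and $Z_i\subset k$.

Now let $u_0\in T$ act as a field automorphism. It fixes $Z_i$ pointwise, and it translates the function $F_\alpha|_T$. If $n=1$, this multiplies $S_i(a)$ by $\iota_i(u_0)^{-a_0-a}$. So $Z_i$ is stable under $\iota_i(\F^\times)$, which forces $Z_i\subset\{0\}$. If $n\ge2$, it translates the variable in
\[\sum_aS_i(a)X^{-a-1}=\sum_u\frac{F_\alpha(u)}{X-\iota_i(u)}.\]
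So $Z_i$ is stable under adding $\iota_i(\F)$, which forces $Z_i=\emptyset$.

It follows that $S_i(a)=0$ for $\delta Q\le a\le\delta_1Q$ if $n=1$, and for $0\le a\le\delta_1Q$ if $n\ge2$. Thus, for each $i$, the values $x_i(\nu)$ on the exponents of $F_\alpha|_T$ miss an interval of length greater than $\delta$ just below $\xi$. For $n\ge2$ this interval ends at $1$.

\emph{Step 2.} Suppose that an exponent $\nu_0$ has $\langle\nu_0\rangle_i\ge2\eta$ on a set $W$ of $M_2+1$ indices. Take the multiplier $\Phi$ for $W$. If $n=1$, cut $\mathbb{R}/\mathbb{Z}$ at the upper end of the gap, and lift each $x_i$ to the resulting unit interval containing $0$.

In both cases $\nu\mapsto(x_i(\nu))_{i\in W}$ embeds the exponents in $\mathbb{R}^W$. Adding an exponent of $\Phi$ to one of $F_\alpha$ never crosses the cut. So $\Phi F_\alpha$ is a product in the group algebra of $\mathbb{R}^W$, and Newton polytopes add.

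Consider the linear form $\sum_i\mathrm{sign}(x_i(\nu_0))x_i$. Its maximum on the exponents of $\Phi F_\alpha$ is at least $(2\eta-\delta)\#W$. By Proposition~\ref{P:mult}(2), it is at most $M_0+\eta\#W$. This contradicts the choice of $M_2$.
\end{proof}

\begin{corollary}\label{C:digits}
Let $V\subset L$ be a finite set of points of height less than $c_3$.
\begin{enumerate}
\item If $n\ge2$, the functions $F_x$, for $x\in V$, are polynomials of bounded degree on the $\F_p$-vector space $H$.
\item If $n=1$, then $\hh(HV)=O(\hh(V))$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), a nonzero $q$-adic digit of $\nu$ in position $i-1$ gives $x_i(\nu)\ge1/q$. Apply Theorem~\ref{T:digits} to every conjugate of $x$ and every coordinate line.

For (2), the exponents allowed by Theorem~\ref{T:digits} are stable under multiplication by $q$. So the space of functions on $T$ which they span is defined over $\F_q$. They omit $\gg Q$ consecutive values near $(Q-1)/(q+1)$. By the Vandermonde determinant, a nonzero function in this space is nonzero at $\gg Q$ points. The same then holds for such functions with values in any $\F_q$-vector space.

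Apply this to the quotient of $\Omega$ by a subspace $\{\hh_w<s\}$. We find that $\hh_w(ux)$ attains its maximum for a positive proportion of the $u\in T$. Hence $\hh(TV)=O(\hh(V))$, and likewise for any conjugate of $T$. By Gaussian elimination, $H$ is a product of boundedly many conjugates of $T$.
\end{proof}

\subsection{End of the proof}

\begin{proposition}\label{P:levels}
Let $\alpha\in\U\setminus\{0\}$ have sufficiently small height. Then some $\alpha'\in\U\setminus\{0\}$ has level at most $1$ at every large prime, and $\hh(\alpha')=O(\hh(\alpha))$.
\end{proposition}

\begin{proof}
Start with $V^0=\{\alpha\}$. Suppose that $V^{l-1}$ has level $n_l\ge2$ at a large prime $\lambda_l$. Let $H_l=G_{\lambda_l,n_l-1}/G_{\lambda_l,n_l}$. By Corollary~\ref{C:digits}(1), there is a product $\Delta_l$ of boundedly many operators $\sigma-1$, with $\sigma\in H_l$, such that the functions $F_{\Delta_lx}$, for $x\in V^{l-1}$, are all affine and not all constant. Put
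\[V^l=\{(\sigma-1)\Delta_lx:\sigma\in H_l,\ x\in V^{l-1}\}.\]
This set contains a nonzero point. Its level is smaller at $\lambda_l$ and no larger elsewhere. Its points have height $O_l(\hh(\alpha))$. So it suffices to bound the number of steps.

Choose $k_1$ with $c_1k_1>q\gamma+1$. Suppose that there are $k_2=fk_1(2k_1+2)$ steps. Starting from $s^0=\alpha$, let the tensor $s^l$ consist of the coefficient matrices $s_{\varsigma_l}$, as in Lemma~\ref{L:high}(3), of the entries of $\Delta_ls^{l-1}$. For some choice of the embeddings $\varsigma_l$ we have $s^{k_2}\ne0$.

Replace $s^0$ by $\alpha^{p^a}$, for a suitable $1\le a\le f$. This replaces each $\varsigma_l$ by its $p^a$-th power, and we can arrange that at least $k_2/f$ of them are $\F_q$-linear. Each such step has a place $v_i$ and a matrix $E_i$. Choose a set $I$ of $k_1$ such steps, so that either their places are distinct, or their places coincide and $n_l\ge k_1+2$ for all $l\in I$. This is possible because the levels at one prime strictly decrease.

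An affine function on $H_l$ attains its maximum absolute value on at least half of $H_l$. By induction, therefore,
\[\int(\log\|s^l\|_w-q\gamma_w)^+=O(\hh(\alpha)).\]
Fix one of the chosen places $v$. For a tensor $s$, write $s\preceq b$ if $\int_{w\mid v}(\log\|s\|_w-b)^+=O(\hh(\alpha))$. Let $J$ be a set of steps in $I\cap[1,l]$ with place $v$. Let $s^l_J$ be the contraction of $s^l$ with $E_i$ in the slots $J$. We claim that
\[s^l_J\preceq-\#J/3.\]

All the $H_l$ fix $E_i$. So, as above, the bound for $s_J^{l-1}$ passes to the functions $F_g$, where $g$ is an entry of $\Delta_ls_J^{l-1}$, and to $s^l_J$. To add $l$ to $J$, apply Lemma~\ref{L:high}(3) to these $g$. The entries of $\Delta_ls^{l-1}$ have derivative zero. So $\partial g=0$ if $J$ is empty. Otherwise $\partial g\preceq2$, by Lemma~\ref{L:taylor} applied to $E_i$, and in this case $n_l\ge k_1+2$. This proves the claim.

Contract the slots $I$ of $s^{k_2}$ with vectors from the bases of Lemma~\ref{L:high}(1), and the other slots with standard basis vectors. Some such contraction is nonzero. The product formula gives $0\le q\gamma-c_1k_1+O(\hh(\alpha))$, which is false for small $\hh(\alpha)$.
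\end{proof}

From now on the set of large primes is fixed. We arrange that it omits the prime below some place $\mathfrak p$ of $K$ of good reduction.

\begin{proposition}\label{P:module}
Let $\alpha\in\U\setminus\{0\}$ have sufficiently small height. Then there is an irreducible $\F_q[\G]$-module $V\subset\U$ with $\hh(V)=O(\hh(\alpha))$, whose dimension over the field $\F'=\End_{\F_q[\G]}(V)$ is bounded.
\end{proposition}

\begin{proof}
Let $\alpha_0$ be the point given by Proposition~\ref{P:levels}. Suppose that $\alpha_{l-1}$ has level $1$ at a large prime $\lambda_l$ not used before. Write $H_l$ and $T_l$ for the groups at this prime. The conjugates of $T_l$ generate $H_l$. So we can choose $g_l\in H_l$ and $\sigma_l\in T_l$ with
\[\alpha_l=(\sigma_l-1)g_l\alpha_{l-1}\ne0.\]
By Corollary~\ref{C:digits}(2), we have $\hh(H_1\cdots H_l\,\alpha_l)=O_l(\hh(\alpha))$.

Consider the function $\sigma\mapsto\sigma\alpha_l$ on $H_1\times\dots\times H_l$. On $T_1\times\dots\times T_l$ it has an exponent $(\nu^1,\dots,\nu^l)$ with every $\nu^j\ne0$. For each $j$, choose an index $i_j$ with $\langle\nu^j\rangle_{i_j}\ge1/(2q)$. Apply Proposition~\ref{P:forms} at $\lambda_j$ with $I=\{i_j\}$. By its part (3), some tensor product of the resulting forms does not vanish on our function. The product formula gives
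\[0\le\gamma-c_2l+O_l(\hh(\alpha)).\]
So the process stops at a bounded $l$.

The final point has level $0$ at the other large primes. By Proposition~\ref{P:fixed}, it has bounded level at the remaining primes. Hence $\hh(\G\alpha_l)=O(\hh(\alpha))$. Let $V$ be an irreducible submodule of $\F_q[\G]\alpha_l$.

The module $V\otimes_{\F'}k$ is the tensor product of an irreducible representation of a group of bounded order and of irreducible representations of the $H_j$. The $T_j$-weights of the latter are, up to multiplication by $q$, exponents of functions $F_x$ with $x\in V$. So they satisfy the conclusion of Theorem~\ref{T:digits}.

By Steinberg's theorem \cite{St}, an irreducible representation of $\GL_r(\F)$ is a tensor product $\bigotimes_\varsigma L(\mu_\varsigma)\circ\varsigma$ over the embeddings $\varsigma:\F\to k$. Here consecutive coordinates of each highest weight $\mu_\varsigma$ differ by less than $p$, so each factor has bounded dimension.

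Suppose that the factor at $\varsigma=\iota_{i-1}^{p^s}$, where $0\le s<f$, has dimension greater than one. It has two $T$-weights which differ by an integer between $1$ and $p-1$. Exchanging them moves $x_i$ by at least $1/q-O(1/Q)$ in $\mathbb{R}/\mathbb{Z}$. It moves $x_j$ by $O(q^{-d})$, where $d$ is the cyclic distance from $i$ to $j$. If there were many such factors, we could select $M_2+1$ of them far apart, and choose their weights so that $\langle\nu\rangle_i\ge1/(3q)=2\eta$ at each. This is impossible. So the number of such factors is bounded, and so is the dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Suppose that $\alpha\in\U\setminus\{0\}$ has very small height, and take $V$ as in Proposition~\ref{P:module}. By Proposition~\ref{P:fixed}, the ramification index of $K(V)$ at $\mathfrak p$ is bounded. Since $V$ is Galois-stable and $\hh(V)$ is small, $V$ is integral above $\mathfrak p$.

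Choose a Frobenius element $\sigma\in\G$ at a place $w\mid\mathfrak p$. Let $\chi\in\F'[X]$ be its characteristic polynomial on $V$. Let $P\in A[X]$ be the characteristic polynomial of the Frobenius endomorphism of $\phi$ modulo $\mathfrak p$. The roots of $P$ have absolute value greater than $1$ at $\infty$ \cite[\S4.12]{Goss}. So the resultant
\[b=\sum_ja_j\otimes e_j\in A\otimes_{\F_q}\F'\]
of $P$ and $\chi$ is nonzero. As $\deg\chi$ is bounded, the $a_j$ can be taken from a fixed finite set.

Define $\beta(x)=\sum_j\phi_{a_j}(e_jx)$ for $x\in V$. This map is $\G$-equivariant, and $\hh(\beta(x))=O(\hh(\alpha))$. Regard the reduction map of $V$ at $w$ as an element of the $(A\otimes\F')[X]$-module of $\F_q$-linear maps $V\to k$, where $X$ acts through $\sigma$. It is killed by $P$ and by $\chi$, hence by $b$. So $\beta(V)$ reduces to zero at $w$. By equivariance, it reduces to zero at every place above $\mathfrak p$.

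The ramification is bounded, so $|\beta(x)|\le e^{-c}$ at these places, for a fixed $c>0$. For a fixed $a\in A$ divisible by a high power of the prime below $\mathfrak p$, the point $\phi_a\beta(x)$ is as small there as we wish. By \eqref{E:pf} it is zero. Since $\U$ is torsion-free, $\beta=0$.

Thus $b$ kills the inclusion $V\to\U$. So does its norm from $A\otimes\F'$ to $A$, which is nonzero. Then $V$ consists of torsion points, a contradiction. Lemma~\ref{L:U} completes the proof.
\end{proof}

\section{The Bogomolov conjecture and the Lehmer problem over the torsion field}\label{se:last}

Let $\phi$ and $K$ be as in Theorem~\ref{T:main}. Let $\phi$ act diagonally on $\mathbb{G}_a^g$, and let the height of a point be the sum of the heights of its coordinates. A torsion subvariety is a translate of an irreducible algebraic $\phi$-submodule by a torsion point.

\begin{corollary}
There is $c>0$, independent of $g$, with the following property. Let $X\subset\mathbb{G}_a^g$ be an irreducible subvariety. If the points of $X$ with coordinates in $K(\phi_{\tor})$ and height less than $c$ are Zariski dense in $X$, then $X$ is a torsion subvariety.
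\end{corollary}

\begin{proof}
By Theorem~\ref{T:main} these points are torsion. By Scanlon's theorem \cite{Sca}, an irreducible subvariety with dense torsion points is a torsion subvariety.
\end{proof}

This is the Bogomolov statement of \cite{Gh} for points of the torsion field, with a threshold which does not depend on $X$. In the same way, a sequence of such points whose height tends to $0$ is eventually torsion. For these sequences, the conjecture of \cite{Gh} on equidistribution of small points reduces to the one for torsion points.

Theorem~\ref{T:main} is the case of degree one of the relative form of Denis's problem.

\begin{conjecture}
There is $c>0$ such that every non-torsion $\alpha\in K^{\mathrm{alg}}$ satisfies
\[\hh(\alpha)\ge\frac{c}{[K(\phi_{\tor},\alpha):K(\phi_{\tor})]}.\]
\end{conjecture}

Our proof depends on the structure of $\Gal(K(\phi_{\tor})/K)$, and it gives no bound of this kind in unbounded degree.

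\end{document}
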